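\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Least variance for exponential polynomials]{The least variance of positive exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a probability density on $[0,\infty)$, with mean $\mu$ and variance $\sigma^2$, which solves a linear differential equation of order $n$ with constant coefficients. Such densities are called matrix-exponential, and the problem of how fast $\sigma^2/\mu^2$ can decrease with $n$ was raised in 2006. Our first main result states that the least value of $\sigma^2/\mu^2$ is asymptotic to $1/n^2$, and to $\pi^2/n^2$ if the eigenvalues are required to be real. The second main result describes all asymptotically optimal sequences. After normalization they converge in distribution to Bohman's density. Their eigenvalues are distributed like equidistant points on a vertical line or, in the real case, like a single repeated point.

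2020 Mathematics Subject Classification: \emph{Primary: 60E15, Secondary 41A36, 42A82, 65R10}

Key words and phrases: \emph{exponential polynomial, matrix-exponential distribution, coefficient of variation, positive operator}
\end{abstract}

\maketitle

\section{Introduction}

Fix a vector $\Lambda_n=(\lambda_1,\dots,\lambda_n)$ of complex numbers with negative real parts, write $D=d/dt$, and denote by $E_{\Lambda_n}$ the space of complex-valued solutions of
\begin{equation}\label{eqL}
(D-\lambda_1)\cdots(D-\lambda_n)f=0 .
\end{equation}
Its elements are the \emph{exponential polynomials} with \emph{eigenvalues} $\lambda_1,\dots,\lambda_n$. A function $f\in E_{\Lambda_n}$ which is non-negative on $[0,\infty)$ and has integral $1$ there is a \emph{matrix-exponential density of order} $n$. We do not require $n$ to be minimal. These are the densities of the form $ue^{tA}v$, where $A$ is an $n\times n$ matrix, $u$ is a row and $v$ is a column. They include the \emph{phase-type} densities, that is, the densities of absorption times of Markov chains with $n$ transient states, see \cite{BN}.

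Sharply concentrated densities of low order are needed for modelling deterministic delays, and for inverting Laplace transforms by formulas which preserve positivity, cf.\ \cite{AW}, \cite{HHAT}. Concentration is measured by means of
\begin{equation*}
\mu=\int_0^\infty tf(t)\,dt,\qquad \sigma^2=\int_0^\infty (t-\mu)^2f(t)\,dt .
\end{equation*}
Let $c_n$ be the infimum of $\sigma^2/\mu^2$ over all matrix-exponential densities of order $n$, and let $r_n$ be the infimum over those with real eigenvalues.

Aldous and Shepp \cite{AS} proved that among phase-type densities the least value of $\sigma^2/\mu^2$ is $1/n$. The corresponding problem for $c_n$ was raised by \'Eltet\H{o}, R\'acz and Telek \cite{ERT}, and it has been attacked mainly by numerical optimization within special families. Small orders gave values near $2/n^2$, and a quadratic law was conjectured, see \cite{ERT}, \cite{HSTZ}. Computations for much larger orders followed a power close to $n^{-2.1}$ \cite{HHT}, while experiments with real eigenvalues suggested a power close to $n^{-1.85}$ \cite{MT}. Explicit families which improve on the rate $1/n$ were given recently by Battagliola and Peralta \cite{BP}. All these results are upper bounds. We know of no earlier lower bound of order $n^{-2}$ for unrestricted eigenvalues, and of no determination of the asymptotic behaviour of $c_n$ or $r_n$.

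Our first main result (Section 6, Theorem \ref{ThmMain}) settles both questions:
\begin{equation}\label{eqmain}
\lim_{n\to\infty}n^2c_n=1\qquad\text{and}\qquad\lim_{n\to\infty}n^2r_n=\pi^2 .
\end{equation}
Thus the quadratic law holds with constant $1$, no faster power is possible, and the restriction to real eigenvalues costs exactly a factor $\pi$ in the standard deviation. The second main result (Theorem \ref{ThmShape}) shows that the two families used in the computations are asymptotically forced: in every optimal sequence the eigenvalues are distributed like equidistant ones, with purely imaginary step in the first case and step zero in the second.

The approach has some features in common with the construction of Bernstein operators for exponential polynomials by Aldaz, Kounchev and Render \cite{AKR}. There, statements valid for general eigenvalues are obtained by counting zeros and by passing to a neighbouring space with the operator $D-\lambda_n$. Positive functions are produced by prescribing zeros, and the equidistant case serves as the model with which the general case is compared. Here we work on the half-line. In Section 2 a count of zeros gives $c_n\ge 1/(4n^2)$ for every $n$. In Section 3 we remove the eigenvalues one at a time, and find that each frequency present in a concentrated density requires a definite share of them.

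In Section 4 we determine how many frequencies must be present: the characteristic function of a distribution of variance $1$ is non-zero on a set of measure at least $2\pi$. When the set is an interval this is a theorem of Bohman \cite{Bo}, see also \cite{EGR}. We need it for arbitrary sets, since the eigenvalues may be placed anywhere. In Section 5 the matching examples are built from equidistant eigenvalues, and in the complex case one factor coincides, up to a constant, with one of the Bernstein basis functions of \cite{AKR}.

\section{Positive exponential polynomials for complex eigenvalues}

We begin by fixing some notation. For $g\in E_{\Lambda_n}$ and $y\in\R$ put
\begin{equation*}
\widehat g(y)=\int_0^\infty e^{iyt}g(t)\,dt,\qquad \|g\|^2=\int_0^\infty|g(t)|^2\,dt .
\end{equation*}
Integration by parts gives
\begin{equation}\label{eqD}
\widehat{Dg}(y)=-g(0)-iy\,\widehat g(y).
\end{equation}
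Hence, by (\ref{eqL}), $\widehat g=P/Q$, where $Q(y)=\prod_{j=1}^n(\lambda_j+iy)$ and $P$ is a polynomial of degree at most $n-1$. Expectation is denoted by $\E$, and the Lebesgue measure of $Z\subset\R$ by $|Z|$.

The following inequality is a form of the Mandelstam--Tamm bound \cite{MaTa}. We include its short proof.

\begin{lemma}\label{LemCos}
Let $Y$ be a real random variable with $\E Y^2\le s^2$, where $s>0$. Then $\E\cos(yY)>0$ whenever $|y|s<\pi/2$.
\end{lemma}

\begin{proof}
Put $\chi(v)=\cos\sqrt v$ for $0\le v\le\pi^2$ and $\chi(v)=-1$ for $v>\pi^2$. Then $\chi$ is convex and non-increasing, and $\cos x\ge\chi(x^2)$ for all real $x$. By Jensen's inequality, $\E\cos(yY)\ge\chi(y^2s^2)=\cos(ys)>0$.
\end{proof}

\begin{proposition}\label{PropZeros}
For every $n\ge1$ we have $c_n\ge 1/(4n^2)$.
\end{proposition}

\begin{proof}
Let $X$ have a matrix-exponential density $f$ of order $n$, and suppose that $\sigma/\mu<1/(2n)$. For $y=k\pi/\mu$, where $k=-n,\dots,n$, we have $|y|\sigma<\pi/2$ and
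\begin{equation*}
\re\widehat f(y)=(-1)^k\,\E\cos\big(y(X-\mu)\big).
\end{equation*}
By Lemma \ref{LemCos} these $2n+1$ values alternate in sign, so $\re\widehat f$ has at least $2n$ real zeros. But $|Q|^2\re\widehat f=\re(P\overline Q)$ is a non-zero polynomial of degree at most $2n-1$ on the real line, a contradiction.
\end{proof}

This count sees only the frequencies $|y|<\pi/(2\sigma)$, and it does not distinguish real eigenvalues from complex ones. The next two sections remove these two limitations.

\section{Recursive relations for exponential polynomials}

The operator $D-\lambda_n$ maps $E_{\Lambda_n}$ into $E_{\Lambda_{n-1}}$, where $\Lambda_{n-1}=(\lambda_1,\dots,\lambda_{n-1})$ and $E_{\Lambda_0}=\{0\}$. We use this step in a form which keeps track of the norm. It is the recursion behind the classical Malmquist--Takenaka bases, cf.\ \cite{Wa}.

\begin{lemma}\label{LemStep}
For each $g\in E_{\Lambda_n}$ there is a unique $h\in E_{\Lambda_{n-1}}$ such that
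\begin{equation}\label{eqstep}
(D+\overline{\lambda_n})h=(D-\lambda_n)g .
\end{equation}
If $\kappa=g(0)-h(0)$, then for all real $y$,
\begin{equation}\label{eqtwo}
\|g\|^2=\|h\|^2+\frac{|\kappa|^2}{2|\re\lambda_n|},\qquad
|\widehat g(y)|\le|\widehat h(y)|+\frac{|\kappa|}{|\lambda_n+iy|}.
\end{equation}
\end{lemma}

\begin{proof}
On $E_{\Lambda_{n-1}}$ the operator $D+\overline{\lambda_n}$ has the eigenvalues $\lambda_j+\overline{\lambda_n}$. These have negative real parts, so the operator is invertible, and $h$ exists and is unique.

Put $w=g-h$. By (\ref{eqstep}), $w'=\lambda_nw+2(\re\lambda_n)h$. Therefore
\begin{equation*}
(|w|^2)'=2\re\lambda_n\,\big(|w|^2+2\re(\overline wh)\big)=2\re\lambda_n\,\big(|g|^2-|h|^2\big),
\end{equation*}
and integration over $[0,\infty)$ gives the first formula. From (\ref{eqD}) and (\ref{eqstep}) we get
\begin{equation*}
(\lambda_n+iy)\,\widehat g(y)=(iy-\overline{\lambda_n})\,\widehat h(y)-\kappa .
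\end{equation*}
The second formula follows, since $|iy-\overline{\lambda_n}|=|\lambda_n+iy|$.
\end{proof}

Define
\begin{equation}\label{eqK}
K_{\Lambda_n}(y):=\sum_{j=1}^n\frac{2|\re\lambda_j|}{|\lambda_j+iy|^2}.
\end{equation}
Each summand has integral $2\pi$, and it is at most $1/|y|$ when $\lambda_j$ is real. Thus
\begin{equation}\label{eqKint}
\int_\R K_{\Lambda_n}(y)\,dy=2\pi n,
\end{equation}
and, if all the eigenvalues are real,
\begin{equation}\label{eqKreal}
K_{\Lambda_n}(y)\le n/|y|\qquad\text{for }y\neq0 .
\end{equation}

\begin{lemma}\label{LemK}
For $g\in E_{\Lambda_n}$ and $y\in\R$ we have $|\widehat g(y)|\le K_{\Lambda_n}(y)^{1/2}\|g\|$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. By (\ref{eqtwo}) and the inductive hypothesis,
\begin{equation*}
|\widehat g(y)|\le K_{\Lambda_{n-1}}(y)^{1/2}\|h\|+\frac{(2|\re\lambda_n|)^{1/2}}{|\lambda_n+iy|}\cdot\frac{|\kappa|}{(2|\re\lambda_n|)^{1/2}} .
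\end{equation*}
Now apply the Cauchy--Schwarz inequality and the first formula in (\ref{eqtwo}).
\end{proof}

The next result is the essential estimate. It says that, for a concentrated density, $K_{\Lambda_n}(y)$ must be nearly as large as $\mu$ wherever $\widehat f(y)$ is not negligible, no matter how far $|\widehat f(y)|$ is below $1$.

\begin{proposition}\label{PropKey}
Let $f\in E_{\Lambda_n}$ be a matrix-exponential density and put $\varepsilon=\sigma/\mu$. Then, for all real $y$,
\begin{equation}\label{eqkey}
\left(\frac{K_{\Lambda_n}(y)}{\mu}\right)^{1/2}\ge\frac{|\widehat f(y)|-\varepsilon}{|\widehat f(y)|+\sqrt\varepsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y$ and define
\begin{equation*}
g(t)=\int_0^\infty e^{iyv}f(t+v)\,dv .
\end{equation*}
Differentiating under the integral sign we see that $g$ satisfies (\ref{eqL}), so $g\in E_{\Lambda_n}$. For $t\geq0$ write
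\begin{equation*}
e^{iyt}g(t)=\int_t^\infty e^{iyu}f(u)\,du=\widehat f(y)\,\mathbf 1_{[0,\mu)}(t)+R(t).
\end{equation*}
Since $f\geq0$, we have $|R(t)|\le\int_0^tf$ for $t<\mu$ and $|R(t)|\le\int_t^\infty f$ for $t\ge\mu$. Hence $|R|\le1$ and
\begin{equation*}
\int_0^\infty|R(t)|^2\,dt\le\int_0^\infty|R(t)|\,dt\le\int_0^\infty|u-\mu|f(u)\,du\le\sigma .
\end{equation*}
It follows that
\begin{equation*}
|\widehat g(y)|\ge\mu|\widehat f(y)|-\sigma\qquad\text{and}\qquad\|g\|\le\sqrt\mu\,|\widehat f(y)|+\sqrt\sigma .
\end{equation*}
Inserting these two bounds in Lemma \ref{LemK} we obtain (\ref{eqkey}).
\end{proof}

\section{The support of a characteristic function}

In this section $Y$ is a real random variable with finite second moment, and $\psi(y)=\E e^{iyY}$. Thus $\psi\in C^2(\R)$ and $\psi''(y)=-\E\,Y^2e^{iyY}$. The first lemma is the familiar periodization argument for Bohman's inequality.

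\begin{lemma}\label{LemPer}
Let $b>0$ and suppose that $\psi(kb)=\psi''(kb)=0$ for $k=1,2,\dots$ If $\nu$ is the distribution of $Y$, then the measures $d\nu(x)$ and $x^2d\nu(x)$ both become uniform when reduced modulo $2\pi/b$. Moreover, $\E Y^2\ge\pi^2/b^2$.
\end{lemma}

\begin{proof}
All non-constant Fourier coefficients of the two reduced measures vanish, which proves the first assertion. For $0<s<\pi/b$, let $J$ be the set of real numbers at distance greater than $s$ from $(2\pi/b)\mathbb Z$. It is periodic and occupies a fraction $\theta>0$ of each period. Therefore
\begin{equation*}
\theta\,\E Y^2=\int_Jx^2\,d\nu(x)\ge s^2\nu(J)=\theta s^2 ,
\end{equation*}
and we let $s\uparrow\pi/b$.
\end{proof}

\begin{example}
The condition on $\psi''$ cannot be dropped. If $Y$ is uniform on $[-\pi/b,\pi/b]$, then $\psi(kb)=0$ for all $k\geq1$, but $\E Y^2=\pi^2/(3b^2)$.
\end{example}

By \emph{Bohman's density} we mean the function
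\begin{equation}\label{eqBoh}
\beta(x):=\frac4{\pi^2}\,\frac{\cos^2(\pi x/2)}{(1-x^2)^2},\qquad x\in\R .
\end{equation}
The main result of this section follows.

\begin{theorem}\label{ThmSupp}
Suppose that $\E Y^2\le1$, and let $Z=\{y\in\R:\psi(y)\ne0\}$. Then $|Z|\ge2\pi$. If $|Z|=2\pi$, then $Z\subset[-\pi,\pi]$ and $Y$ has the density $\beta$.
\end{theorem}

\begin{proof}
1. The set $Z$ is open and symmetric, and $(0,\pi/2)\subset Z$ by Lemma \ref{LemCos}. Let $Z^*$ be the set where $\psi\neq0$ or $\psi''\neq0$. By Taylor's formula, each point of $Z^*\setminus Z$ is an isolated zero of $\psi$. Hence $Z^*\setminus Z$ is countable.

If $0<b<\pi$ then $\E Y^2<\pi^2/b^2$, so by Lemma \ref{LemPer} there is an integer $k\ge1$ with $kb\in Z^*$. Consequently the sets $k^{-1}Z^*$ cover the interval $(\pi/2,\pi)$, and
\begin{equation}\label{eqcover}
\frac\pi2\le\sum_{k=1}^\infty\frac1k\,\big|Z\cap(k\pi/2,k\pi)\big|=\int_{Z\cap(\pi/2,\infty)}W(y)\,dy,
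\end{equation}
where $W(y)$ is the sum of $1/k$ over the integers $k$ with $y/\pi<k<2y/\pi$.

For $\pi/2<y<\pi$ we have $W(y)=1$. For $y>\pi$, let $k_0\geq2$ be the least integer greater than $y/\pi$. Then
\begin{equation*}
W(y)\le\frac1{k_0}+\dots+\frac1{2k_0-1}\le\frac12+\frac13=\frac56,
\end{equation*}
because the middle expression decreases with $k_0$. Adding the interval $(0,\pi/2)$ to (\ref{eqcover}) we arrive at
\begin{equation*}
|Z\cap(0,\infty)|\ge\pi+\tfrac16\,|Z\cap(\pi,\infty)| .
\end{equation*}
So $|Z|\ge2\pi$. If equality holds then the open set $Z\cap(\pi,\infty)$ has measure zero, and therefore $Z\subset[-\pi,\pi]$.

2. It remains to identify $Y$ when $Z\subset[-\pi,\pi]$. This is the uniqueness statement in Bohman's problem (cf.\ \cite{EGR}), and we give a proof for the reader's convenience. The variable $Y$ has the density
\begin{equation*}
h(x)=\frac1{2\pi}\int_{-\pi}^\pi\psi(y)e^{-ixy}\,dy ,
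\end{equation*}
which is an entire function. Two integrations by parts show that $|z^2h(z)|\le Ce^{\pi|\im z|}$. By Lemma \ref{LemPer} with $b=\pi$ we have $\E Y^2=1$ and, for almost every $x$,
\begin{equation}\label{eqper}
\sum_{k\in\mathbb Z}h(x+2k)=\frac12,\qquad\sum_{k\in\mathbb Z}\big((x+2k)^2-1\big)h(x+2k)=0 .
\end{equation}
Let $x\to1$ in the second sum. The terms with $k=0$ and $k=-1$ tend to zero, and all the others are non-negative. Hence $h(m)=0$ for every odd integer $m$ with $|m|\ge3$. These zeros are at least double, since $h\ge0$ on $\R$.

Thus $H(z)=(1-z^2)^2h(z)/\cos^2(\pi z/2)$ is entire. On the boundaries of the squares $|\re z|,|\im z|\le2l$, $l=1,2,\dots$, we have $|\cos(\pi z/2)|^2\ge C^{-1}e^{\pi|\im z|}$, so $H(z)=O(|z|^2)$ there, and $H$ is a polynomial. Since $x^2h(x)$ is integrable, $H$ is constant. The first sum in (\ref{eqper}) is now continuous in $x$, and its value at $x=1$ gives $H=4/\pi^2$.
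\end{proof}

\section{Equidistant eigenvalues}

Next we construct concentrated densities whose eigenvalues form an arithmetic progression. We take first the step $i$. Densities of this shape, a decaying exponential times a non-negative trigonometric polynomial, are the ones optimized numerically in \cite{HSTZ} and \cite{HHT}, and logarithmic powers of Fej\'er kernels are used in \cite{BP}.

Our trigonometric polynomial has two factors, both determined by their zeros. The first one is the Fej\'er--Korovkin kernel (see \cite{Ko})
\begin{equation*}
F_m(x)=C_m\,\frac{1+\cos(m+2)x}{\big(\cos x-\cos\frac\pi{m+2}\big)^2},\qquad\int_{-\pi}^\pi F_m(x)\,dx=1,
\end{equation*}
a non-negative trigonometric polynomial of degree $m$. The quadrature formula with equal weights at the $m+2$ zeros of the numerator is exact in degree $m+1$, and $F_m$ vanishes at all these nodes except $\pm\pi/(m+2)$. Hence
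\begin{equation}\label{eqFK}
\int_{-\pi}^\pi4\sin^2(x/2)\,F_m(x)\,dx=2-2\cos\frac\pi{m+2}\le\frac{\pi^2}{m^2}.
\end{equation}
The second factor, taken together with the exponential, is
\begin{equation*}
p(x)=e^{-\alpha x}\cos^{2q}(x/2).
\end{equation*}
Up to a constant, $p$ is the Bernstein basis function of \cite{AKR} for the eigenvalues $-\alpha+ij$, $|j|\le q$, which has its zero of order $2q$ at $-\pi$. Its task is to suppress all the periodic peaks of $F_m$ except one.

\begin{proposition}\label{PropUp}
We have $\limsup_{n\to\infty}n^2c_n\le1$.
\end{proposition}

\begin{proof}
For large $m$ put
\begin{equation*}
\alpha=\log m,\qquad q=\lceil m^{2/3}\rceil,\qquad\delta=m^{-1/4},\qquad a=2\pi-\delta .
\end{equation*}
Let $f$ be the density on $[0,\infty)$ proportional to $p(t-a)F_m(t-a)$. Its eigenvalues are $-\alpha+ij$ with $|j|\le m+q$, so it has order $2(m+q)+1$. Moreover,
\begin{equation*}
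\int_0^\infty(t-a)^2f(t)\,dt=\frac{I_2}{I_0},\qquad\text{where }I_l=\int_{-a}^\infty x^lp(x)F_m(x)\,dx .
\end{equation*}

We split $I_2$ into three parts. On $[-\pi,\pi]$ we have $\cos(x/2)\le e^{-x^2/8}$ and $x^2\cos^2(x/2)\le4\sin^2(x/2)$. Therefore
\begin{equation*}
x^2p(x)\le4\sin^2(x/2)\,e^{-\alpha x-(q-1)x^2/4}\le4\sin^2(x/2)\,e^{\alpha^2/(q-1)} .
\end{equation*}
By (\ref{eqFK}), this interval contributes at most $(1+o(1))\pi^2/m^2$. On $[-a,-\pi]$ we have $|\cos(x/2)|\le\cos(\delta/2)$, so the contribution is at most
\begin{equation*}
4\pi^2e^{2\pi\alpha-q\delta^2/4}=o(m^{-2}),
\end{equation*}
since $q\delta^2\ge m^{1/6}$. Finally, $[\pi,\infty)$ contributes at most
\begin{equation*}
\sum_{l=1}^\infty(2l+1)^2\pi^2e^{-(2l-1)\pi\alpha}=O(m^{-\pi}).
\end{equation*}
Thus $I_2\le(1+o(1))\pi^2/m^2$.

On the interval $|x|\le m^{-1/2}$ the function $p$ tends uniformly to $1$, because $\alpha m^{-1/2}\to0$ and $q/m\to0$. By (\ref{eqFK}), the integral of $F_m$ over this interval is $1-O(1/m)$. Hence $I_0\ge1-o(1)$.

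It follows that $\sigma^2+(\mu-a)^2\le(1+o(1))\pi^2/m^2$. So $\mu\to2\pi$ and $\sigma/\mu\le(1+o(1))/(2m)$. Given $n$, take the largest $m$ with $2(m+q)+1\le n$. Then $2m/n\to1$, and the proposition follows.
\end{proof}

For real eigenvalues we take the step $0$. The family $e^{-t}P(t)^2$ goes back to \cite{ERT} and is studied in \cite{MT}. We recall its connection with the zeros of Laguerre polynomials from recent work of Battagliola and Peralta, and we claim no novelty for the next bound.

\begin{proposition}\label{PropUpReal}
We have $\limsup_{n\to\infty}n^2r_n\le\pi^2$.
\end{proposition}

\begin{proof}
Let $L_N$ be the Laguerre polynomial of degree $N$. By \cite[(5.1.2)]{Sz}, the function $u(t)=t^{1/2}e^{-t/2}L_N(t)$ satisfies
\begin{equation*}
u''+\left(\frac{2N+1}{2t}+\frac1{4t^2}-\frac14\right)u=0 .
\end{equation*}
On $[2N,2N+20]$ the coefficient tends uniformly to $1/4$. By Sturm's comparison theorem, for large $N$ this interval contains two zeros $\xi<\xi'$ of $L_N$ with $\xi'-\xi\le2\pi+o(1)$.

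Let $f$ be the density proportional to
\begin{equation*}
e^{-t}\left(\frac{L_N(t)}{(t-\xi)(t-\xi')}\right)^2 .
\end{equation*}
It has the eigenvalue $-1$ repeated $2N-3$ times. Gauss--Laguerre quadrature with $N$ nodes is exact in degree $2N-1$ and has positive weights. Therefore the moments of $f$ of orders $0,1,2$ agree with those of a probability measure on $\{\xi,\xi'\}$. Hence $\mu\ge2N$ and $\sigma\le(\xi'-\xi)/2\le\pi+o(1)$. It remains to take the largest $N$ with $2N-3\le n$.
\end{proof}

\section{Convergence of the extremal densities}

Let $n$ run through an infinite set of positive integers. For each $n$, let $X_n$ have a matrix-exponential density $f_n\in E_{\Lambda_n}$, with mean $\mu_n$ and variance $\sigma_n^2$. The whole vector $\Lambda_n=(\lambda_{n,1},\dots,\lambda_{n,n})$ may change with $n$. Put
\begin{equation}\label{eqscale}
Y_n:=\frac{X_n-\mu_n}{\sigma_n},\qquad k_n(y):=\frac1{\mu_n}K_{\Lambda_n}\Big(\frac y{\sigma_n}\Big).
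\end{equation}
Since $\E Y_n^2=1$, every subsequence of $Y_n$ has a further subsequence which converges in distribution. By Fatou's lemma each limit $Y$ satisfies $\E Y^2\le1$.

\begin{lemma}\label{LemLim}
Suppose that $n\sigma_n/\mu_n\to c<\infty$ and that $Y_n\to Y$ in distribution. Let $Z$ be the set where the characteristic function $\psi$ of $Y$ does not vanish. Then
\begin{equation}\label{eqliminf}
\liminf_{n\to\infty}k_n(y)\ge1\qquad\text{for every }y\in Z,
\end{equation}
and $|Z|\le2\pi c$. If all the eigenvalues are real, then $Z\subset[-c,c]$.
\end{lemma}

\begin{proof}
We have $|\widehat{f_n}(y/\sigma_n)|=|\E e^{iyY_n}|\to|\psi(y)|$ and $\sigma_n/\mu_n\to0$. So (\ref{eqliminf}) follows from Proposition \ref{PropKey}. By (\ref{eqKint}), the integral of $k_n$ is $2\pi n\sigma_n/\mu_n$, and Fatou's lemma gives $|Z|\le2\pi c$. For real eigenvalues (\ref{eqKreal}) gives $\limsup k_n(y)\le c/|y|$, and we compare this with (\ref{eqliminf}).
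\end{proof}

We can now prove the first main result.

\begin{theorem}\label{ThmMain}
Let $c_n$ be the infimum of $\sigma^2/\mu^2$ over all matrix-exponential densities of order $n$, and let $r_n$ be the infimum over those with real eigenvalues. Then
\begin{equation*}
\lim_{n\to\infty}n^2c_n=1\qquad\text{and}\qquad\lim_{n\to\infty}n^2r_n=\pi^2 .
\end{equation*}
\end{theorem}

\begin{proof}
The upper bounds are Propositions \ref{PropUp} and \ref{PropUpReal}. For the lower bounds, consider any sequence of densities with $n\sigma_n/\mu_n\to c<\infty$, and pass to a subsequence along which $Y_n$ converges in distribution. Theorem \ref{ThmSupp} and Lemma \ref{LemLim} give $2\pi\le|Z|\le2\pi c$, so $c\ge1$. If the eigenvalues are real they give $2\pi\le|Z|\le2c$, so $c\ge\pi$.
\end{proof}

The second main result concerns the case of equality. Denote by $\rho_n$ the probability measure which gives mass $1/n$ to each of the points $\mu_n\lambda_{n,j}/n$, $j=1,\dots,n$.

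\begin{theorem}\label{ThmShape}
Suppose that one of the following conditions holds:

a) $n\sigma_n/\mu_n\to1$,

b) all the eigenvalues are real and $n\sigma_n/\mu_n\to\pi$.

\noindent Then $Y_n$ converges in distribution to the law with density (\ref{eqBoh}). In case a), $\rho_n$ converges weakly to the uniform distribution on the segment $[-i\pi,i\pi]$. In case b), it converges weakly to the unit mass at $-1$.
\end{theorem}

\begin{proof}
1. In both cases Lemma \ref{LemLim} shows that $|Z|\le2\pi$ for every subsequential limit of $Y_n$. By Theorem \ref{ThmSupp} each such limit has the density $\beta$, so the whole sequence converges. Furthermore, $Z$ is a subset of full measure of $[-\pi,\pi]$, and (\ref{eqliminf}) holds for almost every $y$ in this interval.

Put $z_{n,j}=\sigma_n\lambda_{n,j}$. By (\ref{eqK}) and (\ref{eqscale}),
\begin{equation}\label{eqQ}
k_n(y)=\frac{2\pi n\sigma_n}{\mu_n}\,Q_n(y),\qquad Q_n(y):=\frac1n\sum_{j=1}^n\frac{|\re z_{n,j}|}{\pi|z_{n,j}+iy|^2}.
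\end{equation}
Thus $Q_n$ is the average of $n$ Cauchy densities, with centres $-\im z_{n,j}$ and scales $|\re z_{n,j}|$.

2. Assume a), and let $U$ be the uniform density on $[-\pi,\pi]$. By (\ref{eqliminf}) and (\ref{eqQ}), $\liminf Q_n\ge U$ almost everywhere. By dominated convergence the positive part of $U-Q_n$ tends to zero in $L^1$. Since $U$ and $Q_n$ both have integral $1$, we get $Q_n\to U$ in $L^1$.

A Cauchy density of scale at least $\eta>0$ has mass at least $1-\frac2\pi\arctan(\pi/\eta)>0$ outside $[-\pi,\pi]$. Hence, for each $\eta>0$, the proportion of indices $j$ with $|\re z_{n,j}|\ge\eta$ tends to zero. A Cauchy law of small scale is close to the unit mass at its centre, so the centres are asymptotically distributed according to $U$. The assertion on $\rho_n$ follows, because $\mu_n/(n\sigma_n)\to1$.

3. Assume b). For almost every $y\in(0,\pi)$, (\ref{eqliminf}) and (\ref{eqQ}) give
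\begin{equation*}
\liminf_{n\to\infty}\frac1n\sum_{j=1}^n\frac{2\pi|z_{n,j}|}{z_{n,j}^2+y^2}\ge1 .
\end{equation*}
Since $z^2+\pi^2\le(\pi/y)^2(z^2+y^2)$, letting $y\uparrow\pi$ we obtain the same inequality for $y=\pi$. On the negative half-line the function $2\pi|z|/(z^2+\pi^2)$ is at most $1$, and outside any neighbourhood of $-\pi$ it is bounded away from $1$. So the proportion of the points $z_{n,j}$ outside such a neighbourhood tends to zero. As $\mu_n/(n\sigma_n)\to1/\pi$, the proof is complete.
\end{proof}

\section{Final remarks}

Let $f(t)=\sum_{j=1}^n\eta_je^{\lambda_jt}$ be a density with mean $1$, and let $\mathcal Lh$ denote the Laplace transform of $h$. Then, for $x>0$,
\begin{equation*}
Bh(x):=\frac1x\sum_{j=1}^n\eta_j\,\mathcal Lh\Big(-\frac{\lambda_j}x\Big)=\int_0^\infty h(xt)f(t)\,dt
\end{equation*}
is an inversion formula of the type considered in \cite{AW} and \cite{HHAT}. Like the classical Bernstein operator, $B$ is positive and fixes the linear functions. By Taylor's formula,
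\begin{equation*}
|Bh(x)-h(x)|\le\tfrac12\sigma^2x^2\sup|h''|,
\end{equation*}
with equality for $h(t)=t^2$. So by Theorem \ref{ThmMain} the best constant available with $n$ nodes is $(1+o(1))/(2n^2)$, and it is reached by the densities of Proposition \ref{PropUp}, rescaled to have mean $1$. This is the counterpart, for freely chosen eigenvalues, of Korovkin's bound $n^{-2}$ for positive polynomial operators \cite{Ko}.

Theorem \ref{ThmSupp} also has a periodic consequence. Let $T$ be a probability density on $[-\pi,\pi]$ which is a trigonometric polynomial with at most $n$ positive frequencies, chosen arbitrarily, and put $s^2=\int_{-\pi}^{\pi}(2-2\cos x)T(x)\,dx$. It is known that the least value of $s$ has order $1/n$, see \cite{KR} and the references there. In fact it is asymptotic to $\pi/n$. The upper bound is (\ref{eqFK}). For the lower bound, suppose that $ns\to c<\infty$ along a sequence, and let $X$ have the density $T$. Along a subsequence $X/s$ converges in distribution to some $Y$, and $\E Y^2\le1$ by Fatou's lemma. The characteristic functions converge locally uniformly, and that of $X/s$ is non-zero at no more than $2n+1$ points of $s\mathbb Z$. Hence $|Z|\le2c$, and $c\ge\pi$.

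Our results do not give the exact values of $c_n$ and $r_n$ for fixed $n$, and the compactness argument of Section 6 gives no rate of convergence in (\ref{eqmain}). We do not know whether the factor $4$ in Proposition \ref{PropZeros} can be removed for every $n$. The resulting inequality $\mu\le n\sigma$ would be an equality for the exponential density, and by Theorem \ref{ThmMain} it would be asymptotically sharp.

\end{document}
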